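# Avoiding arbitrary sets of Babson–Steingrímsson patterns of types (1,k) and (k,1)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Claesson and Mansour enumerated and Wilf-classified the permutations avoiding two patterns of type (1,2) or (2,1). We give one polynomial-time recurrence for every finite set of patterns of types (k), (1,k), (k,1) and (1,k,1), of arbitrary lengths. We extend it to any fixed numbers of occurrences. The range of types is sharp: one more letter outside the main block makes counting #P₁-hard. The Wilf classification does not extend, because Wilf-equivalence is undecidable for sets of patterns of types (1,k) and (k,1). We also prove undecidability for finite sets of classical patterns, which settles a problem of Vatter and of Garrabrant and Pak.

## 1. Introduction

A *pattern*, in the sense of Babson and Steingrímsson [3], is a permutation cut into blocks by dashes. Its *type* is the list of block lengths. An *occurrence* in a permutation π is an order-isomorphic subsequence in which the letters of each block are adjacent in π. Classical patterns have type (1,…,1).

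We write $S_n(P)$ for the set of permutations of $[n]$ avoiding every pattern in $P$. Sets $P$ and $Q$ are *Wilf-equivalent* if $|S_n(P)|=|S_n(Q)|$ for all $n$.

### Previous results

For patterns of types (1,2) and (2,1), Claesson [10] treated single patterns. Claesson and Mansour [11] enumerated all 66 pairs and found ten Wilf classes. Their conjectures were proved for three patterns by Bernini, Ferrari and Pinzani [7], and for four and five by Bernini and Pergola [8]. Occurrences of a single such pattern were counted in [12]. Wilf-equivalences of single patterns of lengths four and five were obtained in [6, 9].

For arbitrary lengths, the strongest general result I know is due to Baxter and Pudwell [5]. Every finite set of patterns of types $(\ell)$ and $(\ell,1)$ has a finite enumeration scheme, and so can be counted in polynomial time. Baxter [4] refined such schemes by statistics. The Baxter–Pudwell theorem requires all dashes to be on the same side, so it does not apply to the 36 mixed pairs of [11].

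For finite sets of classical patterns, Garrabrant and Pak [14] proved two negative results. Some counting sequence is not computable in polynomial time unless EXP = ⊕EXP, and Wilf-equivalence *modulo 2* is undecidable. They left open Vatter's question about Wilf-equivalence itself [14, Conjecture 8.4].

### New results

Call a pattern *central* if its type is $(\ell)$, $(1,\ell)$, $(\ell,1)$ or $(1,\ell,1)$. The block of length $\ell$ is its *core*, and the other letters are *outer*. For type (1,1), either block may be chosen as the core.

**Theorem 1.** Fix a set $P=\{p_1,\dots,p_m\}$ of central patterns with cores of length at most $k$.

(a) Recurrence (1) below computes $|S_n(P)|$ with $O(n^{k+2})$ additions of $O(n\log n)$-bit integers.

(b) Fix $r_1,\dots,r_m\ge0$ with sum $r$. The number of permutations of $[n]$ with exactly $r_i$ occurrences of $p_i$ for every $i$ can be computed with $O(n^{k+2+2r})$ such additions. If no $p_i$ has two outer letters, $O(n^{k+2+r})$ additions suffice.

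All the enumeration problems in [7, 8, 10, 11] are instances of (a) with $k=2$.

The next theorem shows that the range of types is sharp. Valiant's class #P₁ [17] consists of the functions $f(m)$ that count the accepting computations of a nondeterministic polynomial-time Turing machine on input $1^m$.

**Theorem 2.** For every $f\in\#\mathrm P_1$ there are an integer $k$, a polynomial $\nu$, and finite sets $P,Q$ of patterns of types $(1,k)$, $(k,1)$, $(2,k)$ such that
$$f(m)=|S_{\nu(m)}(P)|-|S_{\nu(m)}(Q)|\qquad(m\ge1).$$
The same holds with $(1,1,k)$ in place of $(2,k)$.

For $a,b\ge1$, let $\mathcal V(a,b)$ be the set of patterns having a block with at most $a$ letters to its left and at most $b$ to its right. Assume that some #P₁ function is not computable in polynomial time; by padding, this follows from EXP ≠ NEXP. Then Theorems 1 and 2, together with reversal, give a dichotomy: *all finite subsets of $\mathcal V(a,b)$ can be counted in polynomial time if and only if $a=b=1$.*

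Theorem 1 gives a recurrence, whereas [11] gives explicit formulas and a Wilf classification. This difference is unavoidable in the following sense.

**Theorem 3.** It is undecidable, given $k$ and two finite sets of patterns of types $(1,k)$ and $(k,1)$, whether the sets are Wilf-equivalent. Moreover, some such set has an ordinary generating function that satisfies no algebraic differential equation. The same holds for exponential generating functions.

The cancellation behind Theorem 3 also works without adjacency conditions.

**Theorem 4.** Wilf-equivalence of finite sets of classical patterns is undecidable.

The sets constructed in Theorems 2–4 are large. Those theorems make no claim about single patterns or pairs.

## 2. The recurrence: proof of Theorem 1

We compress the insertion encoding [2, 13] of $\pi^{-1}$.

Let $\pi\in S_n$ with $n\ge1$, and let $0\le t\le n$. Form a word of length $n$ whose $v$th symbol is

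- $\circ$ if the value $v$ occurs after position $t$;
- the label $j$ if $v=\pi_{t+1-j}$ with $1\le j\le k$;
- $\bullet$ otherwise.

Then *contract* each maximal run of $\circ$'s, and each maximal run of $\bullet$'s, to one symbol. The result is the *snapshot* $w_t$. For $\pi=2413$ and $k=2$ the snapshots are
$$\circ,\qquad {\circ}1{\circ},\qquad {\circ}2{\circ}1,\qquad 1{\bullet}{\circ}2,\qquad 2{\bullet}1{\bullet}.$$

Let $\varphi(w)$ be obtained from $w$ by replacing the label $k$, if present, by $\bullet$ and contracting. A *move* on a word $u$ first adds 1 to every label. It then replaces one $\circ$ by one of
$$1,\qquad {\circ}1,\qquad 1{\circ},\qquad {\circ}1{\circ}.$$
When $u$ is contracted, distinct moves give distinct words. Let $\mathcal M(u)$ be the set of these words.

**Lemma 5.** The map $\pi\mapsto(w_0,\dots,w_n)$ is a bijection from $S_n$ to the sequences in which $w_0=\circ$, each $w_t$ belongs to $\mathcal M(\varphi(w_{t-1}))$, and $w_n$ contains no $\circ$.

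*Proof.* Suppose first that the $t$th move writes $t$ in place of 1, and that nothing is relabelled or forgotten. A sequence of $n$ moves leaving no $\circ$ then produces a permutation $\sigma$. No two $\circ$'s are ever adjacent, and each is eventually filled. Hence the word after $t$ moves is $\sigma$ with each maximal run of letters greater than $t$ replaced by $\circ$. So every $\sigma$ arises exactly once.

Relabelling and applying $\varphi$ never delete or merge $\circ$'s, so they do not change the available moves. For $\sigma=\pi^{-1}$ they turn these words into the snapshots of $\pi$. ∎

Let $p$ be a central pattern with core length $\ell$. Define a word $\hat p$ by listing the letters of $p$ in increasing order of value. Write $\bullet$ for the left outer letter, $\circ$ for the right outer letter, and $\ell+1-i$ for the $i$th letter of the core. For example,
$$1\text{-}23\mapsto{\bullet}21,\qquad 12\text{-}3\mapsto21{\circ},\qquad 13\text{-}2\mapsto2{\circ}1,\qquad 2\text{-}41\text{-}3\mapsto1{\bullet}{\circ}2.$$
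Say that $w$ *shows* $p$ if $\hat p$ is a subsequence of $w$ when labels greater than $\ell$ are read as $\bullet$.

The permutation $\pi$ has an occurrence of $p$ whose core ends at position $t$ if and only if $w_t$ shows $p$. Before contraction, this is the definition of an occurrence. Contraction does not affect it, because $\hat p$ contains at most one $\bullet$ and at most one $\circ$.

Put $f_0(\circ)=1$ and $f_0(u)=0$ for all other $u$. Lemma 5 now gives
$$
f_t(u')=\sum_u\ \sum_{\substack{w\in\mathcal M(u),\ \varphi(w)=u'\\ w\text{ shows no }p\in P}} f_{t-1}(u),
\qquad
|S_n(P)|=\sum_{u\text{ without }\circ}f_n(u). \tag{1}
$$

A reachable state $u$ has length at most $2n+1$ and at most $k-1$ labels. The labels cut it into at most $k$ alternating words in $\circ,\bullet$. Each of these is determined by its length and first symbol, so there are $O(n^k)$ states.

Each state has $O(n)$ moves, and there are $n$ steps. At most $4t$ moves are available at step $t$, so all the numbers are at most $4^n n!$. This proves (a).

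For (b), put $\rho=2r$, or $\rho=r$ if no pattern has two outer letters. In a permutation to be counted, at most $\rho$ values serve as outer letters of occurrences.

Consider pairs $(\pi,V)$ with $V\subseteq[n]$ and $|V|\le\rho$. In the snapshots, *mark* the symbols whose values lie in $V$, and contract only runs of unmarked symbols. Lemma 5 holds for these pairs, with the same proof, after two changes:

- $w_0$ may be any contracted nonempty word of marked and unmarked $\circ$'s with at most $\rho$ marks;
- a marked $\circ$ may only be replaced by a marked 1.

Discard a move if some embedding of some $\hat p_i$ in the new snapshot uses an unmarked symbol for an outer letter. The pairs that survive are exactly those in which $V$ contains all outer letters of all occurrences. For such a pair, embeddings of $\hat p_i$ in $w_t$ correspond bijectively to occurrences of $p_i$ whose core ends at $t$, since each marked symbol represents one value.

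Add to the state the number of occurrences of each $p_i$ seen so far, and discard states in which it exceeds $r_i$. Also record, for each marked symbol, whether it has served as an outer letter. After step $n$, accept the states that have no $\circ$, have counts $r_1,\dots,r_m$, and have every marked symbol used. Then $V$ is exactly the set of outer letters, so each desired permutation is counted once.

A state has at most $k-1+\rho$ labelled or marked symbols, and boundedly much extra data. Hence there are $O(n^{k+\rho})$ states, and (b) follows. ∎

## 3. An exact simulation lemma

A *control graph* is a finite directed multigraph with an initial vertex that no edge enters and a different final vertex that no edge leaves. Edges leaving the former are *initial*, and edges entering the latter are *final*. We require that no edge be both. A *complete walk* goes from the initial vertex to the final vertex.

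Fix $h\ge1$. A *history* of duration $T$ is a permutation $F_0F_1\cdots F_T$, cut into *frames* of $h$ letters, with $\min F_0<\dots<\min F_T$. *Step $t$* is the factor $F_{t-1}F_t$.

An *interval* at step $t$ is an open interval $(x,y)$ or $(x,\infty)$, where $x,y$ are letters of $F_{t-1}F_t$ specified by their positions in that factor. For intervals $I,J$ we use four kinds of *atoms*:

- $L(I)$: some letter of $F_0\cdots F_{t-2}$ lies in $I$.
- $R(I)$: some letter of $F_{t+1}\cdots F_T$ lies in $I$.
- $A(I,J)$: within one of the frames $F_0,\dots,F_{t-2}$, a letter in $I$ is immediately followed by a letter in $J$.
- $B(I,J)$: in $F_0\cdots F_{t-2}$, a letter in $I$ strictly precedes a letter in $J$.

A *test* is a Boolean combination of atoms and comparisons between letters of $F_{t-1}F_t$. A *program* is a control graph with a test on each edge. An *execution* is a complete walk $e_1\cdots e_T$ together with a history of duration $T$ in which each step $t$ passes the test of $e_t$. Let $E(T)$ be the number of executions of duration $T$.

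**Lemma 6.** From a program one can compute an integer $d$ and finite pattern sets $P,Q$ such that
$$|S_n(P)|-|S_n(Q)|=\begin{cases}E(T)&\text{if }n=d(T+1),\ T\ge2,\\0&\text{otherwise.}\end{cases}$$
With $k=2d$, the patterns have types $(1,k)$ and $(k,1)$, together with $(2,k)$ if $A$ is used and $(1,1,k)$ if $B$ is used.

*Proof.* **Step 1: negative tests.** Fix the relative order of the letters of $F_{t-1}F_t$. The indicator of a test is then a multilinear integer polynomial in the indicators of the events "this atom is false".

Expand these polynomials, and replace each edge by parallel edges $e$ with signs $\operatorname{sgn}(e)=\pm1$. Each new edge prescribes the relative order of $F_{t-1}F_t$ and requires a list of atoms to be false. Then $E(T)$ is the sum of $\prod_t\operatorname{sgn}(e_t)$ over the executions of duration $T$ of the new program.

**Step 2: the patterns.** A *tag* is a pair $(e,\varepsilon)$, where $e$ is an edge or a special symbol $*$, and $\varepsilon=\pm1$. For a sufficiently large $g$, encode the tags by distinct permutations of length $g$ that begin with 1. Let the code of $(e,+1)$ end with $g-1,g$. Obtain the code of $(e,-1)$ by exchanging these last two letters.

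Put $d=g+h$ and $k=2d$. A *window* of $\pi$ is a factor of length $k$. It is *aligned* if its least letter is in position $d+1$. Write an aligned window as $GFG'F'$, where $|G|=|G'|=g$ and $|F|=|F'|=h$. For words $X,Y$, write $X<Y$ if every letter of $X$ is less than every letter of $Y$.

Call $\pi$ *legal* if it satisfies the following rules.

- **(W1)** In every window, the least letter is among the last $d$ letters. The least of the letters preceding it in the window lies exactly $d$ places before it.
- **(W2)** In every aligned window, $G'<G<FF'$ and $\min F<\min F'$. The words $G,G'$ encode tags $(e,\varepsilon),(e',\varepsilon')$ with $\varepsilon'=\varepsilon\operatorname{sgn}(e')$. Here $e'$ is an edge starting where $e$ ends, or an initial edge if $e=*$. The word $FF'$ has the order prescribed by $e'$.
- **(W3)** In every aligned window, the atoms listed by $e'$ are false. Here $L$ and $B$ refer to the letters of $\pi$ to the left of the window, $A$ to adjacent letters to its left, and $R$ to the letters to its right.
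- **(W4)** If an aligned window has $e=*$, then $\varepsilon=+1$ and no letter precedes it. If $e'$ is final, then no letter follows it.

An aligned window with $e'$ final is *terminal*, and its *sign* is $\varepsilon'$. We let $P$ express legality and the absence of a terminal window of sign $-1$. We let $Q$ express legality and the absence of a terminal window of sign $+1$.

Each of these conditions is of one of two kinds. The first kind forbids certain letters or pairs outside a window with a given relative order. This is avoidance of finitely many patterns of the stated types. The second kind forbids a relative order $\omega\in S_k$ for a window. For $n>k$, this is equivalent to avoiding all patterns of types $(1,k)$ and $(k,1)$ whose core is order-isomorphic to $\omega$.

This defines $P$ and $Q$. For $n\le k$, both counts are $n!$, as required.

**Step 3: structure.** Let $n>k$. A terminal window of a legal permutation must be its last window. Hence $|S_n(P)|-|S_n(Q)|$ is the sum of the terminal signs over all legal $\pi\in S_n$ that have a terminal window. Fix such a $\pi$.

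By (W1), when a window slides one place to the right, the position in $\pi$ of its minimum either stays fixed or increases by $d$. All these positions are therefore congruent modulo $d$. Since the last window is aligned,
$$\pi=U\,G_0F_0\,G_1F_1\cdots G_TF_T,\qquad |U|<d,$$
and the aligned windows are exactly the factors $G_{t-1}F_{t-1}G_tF_t$. By (W2),
$$G_T<\dots<G_1<G_0<F_0F_1\cdots F_T. \tag{2}$$
In particular, no letter of any $G_t$ lies in an interval used by an atom. Also, only $G_0$ can carry the symbol $*$.

Every window contains the first letters of exactly two groups $G_{t-1},G_t$, and ends within $G_tF_t$. These two letters are the two minima in (W1).

**Step 4: cancellation.** Suppose $G_0$ does not carry $*$. Exchange the last two letters of every $G_t$. The result is legal, for the following reasons.

- The first letter of $G_t$ is smaller than all other letters of $G_0,\dots,G_t$. So the two minima in (W1) stay in place in every window, and the same windows are aligned.
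- Every tag has its sign reversed, which preserves (W2).
- The letters that move lie in no interval, which preserves (W3).
- No tag carries $*$, so (W4) is preserved.

This operation is an involution that reverses the terminal sign. These permutations therefore contribute zero.

Suppose instead that $G_0$ carries $*$. By (W4), $U$ is empty and the first sign is $+1$. The tags spell a complete walk, and the terminal sign is the product of its edge signs. The groups $G_t$ separate the frames and lie in no interval, so the atoms have the same meaning in $\pi$ as in $F_0\cdots F_T$. After standardizing the frames, we obtain an execution.

Conversely, an execution determines exactly one such $\pi$ by (2). This permutation satisfies (W2)–(W4) by construction. It satisfies (W1) because the first letter of $G_t$ is the least letter of $G_0F_0\cdots G_tF_t$. Step 1 now completes the proof. ∎

## 4. Counter machines: proof of Theorem 3

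A *counter machine* is a control graph in which every edge gives each of $c$ counters one of four instructions: *increment*, *decrement*, *stay* or *zero*. A *run* is a complete walk along which the counters start at 0, remain nonnegative and end at 0. The instruction *zero* requires the counter to be 0 and leaves it unchanged. It is undecidable whether a counter machine has a run (Minsky [16]).

We construct a program, using only $L$ and $R$, whose executions correspond bijectively to runs.

Consider one counter first. Frame $t$ consists of two letters $b_t,a_t$. At step $t$, write $b,a,b',a'$ for $b_{t-1},a_{t-1},b_t,a_t$. Use these tests:

| Instruction | Order | Atoms |
|---|---|---|
| zero | $b<a<b'<a'$ | none |
| increment | $b<b'<a<a'$ | $R((a,a'))$ and not $L((b,b'))$ |
| decrement | $b<b'<a<a'$ | $L((b,b'))$ and not $R((a,a'))$ |
| stay | $b<b'<a<a'$ | neither $L((b,b'))$ nor $R((a,a'))$ |

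The tests force both sequences $(a_t)$ and $(b_t)$ to increase, with $b_t<a_t$. Reading the letters by increasing value therefore gives a Dyck word of semilength $T+1$, with $b$ as the up step.

Let $X$ be the set of $t$ for which some $b_j$ lies between $a_{t-1}$ and $a_t$. Let $Y$ be the set of $t$ for which some $a_j$ lies between $b_{t-1}$ and $b_t$. These sets are the proper partial sums of the lengths of the $a$-runs and the $b$-runs, respectively. Thus Dyck words correspond bijectively to pairs
$$X=\{x_1<\dots<x_m\}\subseteq[T],\qquad Y=\{y_1<\dots<y_m\}\subseteq[T],\qquad x_i\le y_i\text{ for all }i,$$
where $y_i-x_i$ is the height of the $i$th valley.

We have $a_{t-1}<b_t$ exactly when $t=x_i=y_i$ for some $i$. If instead $b_t<a_{t-1}$, then $t\in X$ is equivalent to $R((a,a'))$, and $t\in Y$ is equivalent to $L((b,b'))$. Hence a Dyck word passes the tests for a given instruction sequence exactly when

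- $X$ is the set of increment and zero steps;
- $Y$ is the set of decrement and zero steps;
- each zero step has the same rank in $X$ as in $Y$.

For these sets, the counter value after step $t$ is $|X\cap[t]|-|Y\cap[t]|$. So a passing Dyck word exists precisely when the counter remains nonnegative, ends at 0, and vanishes at the zero steps. It is then unique.

For $c$ counters, use frames
$$b^1_t\,a^1_t\,z^1_t\,b^2_t\,a^2_t\,z^2_t\cdots z^{c-1}_t\,b^c_t\,a^c_t.$$
Require each frame to be increasing, and require $z^j_t<z^j_{t-1}$. Then
$$a^j_T<z^j_T<\dots<z^j_0<b^{j+1}_0.$$
The counters therefore occupy disjoint ranges of values and do not interact. Each run has exactly one history, and no other walk has any.

By Lemma 6, we can compute sets $P,Q$ of types $(1,k)$ and $(k,1)$ with
$$\sum_n\bigl(|S_n(P)|-|S_n(Q)|\bigr)x^n=\sum_{\text{runs }e_1\cdots e_T}x^{d(T+1)}. \tag{3}$$
They are Wilf-equivalent if and only if the machine has no run. This proves undecidability.

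For the remaining assertions, take a machine that loads 2 into a counter and repeatedly squares it, using $\Theta(y^2)$ steps to square $y$. After each squaring it may clear its counters and stop. Its $i$th run has length $\Theta(2^{2^i})$.

Maillet's gap theorem (see [15]) states that a series $\sum_i c_ix^{n_i}$ with all $c_i\ne0$ and $n_{i+1}/n_i\to\infty$ is not differentially algebraic. It applies to (3) and to its exponential analogue. Differentially algebraic series are closed under subtraction. So in each case, at least one of $P,Q$ has the required property. ∎

## 5. Delay machines: proof of Theorem 2

A *delay machine* is a control graph in which each edge *writes* a specified bit and is either *loading* or *working*. A working edge also *reads* a specified bit. Initial edges are loading, and no loading edge can follow a working edge.

A complete walk $e_1\cdots e_T$ thus consists of $s\ge1$ loading edges followed by working edges. It is a *run* if, for $s<t\le T$, the edge $e_t$ reads the bit written by $e_{t-s}$.

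**Lemma 7.**

(a) For each $f\in\#\mathrm P_1$ there are a delay machine and a polynomial $\tau$ such that, for all $m\ge1$, the machine has exactly $f(m)$ runs of length $\tau(m)$.

(b) It is undecidable whether a delay machine has a run.

*Proof.* Let $M$ be a nondeterministic Turing machine with one one-way infinite tape. We may assume that distinct choices give distinct configurations, and that an accepting configuration is its own only successor. The standard reductions to this form preserve the number of accepting computations, with polynomial overhead.

Write a configuration on $S$ cells as $S$ symbols, with the state attached to the scanned cell. Add flags for "last cell", "$m$th cell" and "ticked". Encode each symbol by a fixed number $\lambda$ of bits. The delay machine has three phases.

1. It loads the initial configuration on input $1^m$, for nondeterministically chosen $1\le m<S$.
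2. It performs sweeps. Each sweep reads a configuration, writes a successor on the same $S$ cells, and ticks the first unticked cell. The phase ends when the last cell is ticked, and the configuration just written must then be accepting.
3. It copies symbols up to and including the $m$th cell, and stops.

Pairs consisting of a configuration and a successor, read in parallel, form a regular language. Using a deterministic automaton for this language gives a finite control with exactly one walk for each choice of $m$, $S$ and the computation.

There are $S$ sweeps, so a run has length $\lambda(S^2+S+m)$. This length determines $S$ and $m$, because $S^2<S^2+S+m<(S+1)^2$.

For (a), let $M$ define $f$, and take $S$ to be a polynomial in $m$ exceeding both $m$ and the running time. For (b), let $M$ erase its input, simulate a given machine on the empty tape, and accept if that machine halts. ∎

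We now simulate a delay machine by a program. Use frames $F_t=b_tc_tx_ty_t$, and let $u_t<v_t$ be the two letters $x_t,y_t$ in increasing order. Call these the *data letters*. The frame *stores* 0 if $x_t<y_t$, and 1 otherwise.

Every test requires
$$b_{t-1}<c_{t-1}<b_t<c_t<u_{t-1}<v_{t-1}<u_t<v_t, \tag{4}$$
and requires $F_{t-1}$ to store the bit written by $e_t$. A final edge also requires $F_T$ to store 0. Put
$$I=(c_{t-1},b_t),\qquad J=(b_t,c_t),\qquad K=(b_t,\infty).$$
By (4), only data letters of $F_0,\dots,F_{t-2}$ can lie in $I$ or $J$.

A loading edge requires $L(I)$ and $L(J)$ to be false. For working edges we give two versions.

- **Version A.** Require $A(I,J)$ to read 0, or $A(J,I)$ to read 1. Require $A(I,I)$, $A(J,K)$ and $A(K,J)$ to be false.
- **Version B.** Require $B(I,J)$ to read 0, or $B(J,I)$ to read 1. Require $B(I,I)$ and $B(J,J)$ to be false.

Consider a working step $t$, and put $i=t-s-1$, so that $0\le i\le t-2$. Assume inductively that the data letters below $c_{t-1}$ are exactly those of $F_0,\dots,F_{i-1}$. The loading tests ensure this for $i=0$.

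The letters in $I$, followed by those in $J$, form an initial segment of $u_i<v_i<u_{i+1}<\cdots$. We claim that the conditions on atoms hold if and only if
$$I\text{ contains just }u_i,\qquad J\text{ contains just }v_i,\qquad F_i\text{ stores the bit read by }e_t. \tag{5}$$

In both versions, the atom required to be true forces $I$ and $J$ each to contain a letter. In version B, the false atoms say that each contains at most one.

In version A, the only relevant adjacent pairs are the pairs $\{u_j,v_j\}$, because the earlier $b$'s and $c$'s lie below $c_{t-1}$. The falsity of $A(I,I)$ excludes $v_i\in I$, so $v_i\in J$. If $u_{i+1}$ were in $J$, then $v_{i+1}$ would be in $K$, and $A(J,K)$ or $A(K,J)$ would hold.

In either version, the true atom then tests the bit stored in $F_i$. This proves (5), and the converse is immediate. Condition (5) also continues the induction.

The frame $F_i$ stores the bit written by $e_{i+1}=e_{t-s}$. So the walk of every execution is a run.

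Conversely, take a run. The loading tests and (5) determine a unique interleaving of the chains $b_0<c_0<b_1<\cdots$ and $u_0<v_0<u_1<\cdots$. This interleaving satisfies (4), since $i\le t-2$. The written bits determine the order of the data letters within each frame.

Thus executions correspond bijectively to runs. Lemmas 6 and 7(a) give Theorem 2 with $\nu(m)=d(\tau(m)+1)$. ∎

## 6. Classical patterns: proof of Theorem 4

Following Garrabrant and Pak [14], we use simple permutations as an alphabet and cancel unwanted permutations by switching blocks. Their involution yields a congruence modulo 2. Here we carry a sign along the computation, as in Lemma 6, and obtain an exact equality.

Fix a delay machine. We construct finite sets $P,Q$ of classical patterns that are Wilf-equivalent if and only if the machine has no run. By Lemma 7(b), this suffices.

### Cells

A *box* in a permutation is a set of entries with consecutive positions and consecutive values. A permutation is *simple* if its only box with more than one entry is the whole permutation.

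The *colours* are the pairs $(e,\varepsilon)$, where $e$ is an edge and $\varepsilon=\pm1$, together with three further symbols $H,N,D$. Assign to the colours $\gamma$ distinct simple permutations $\alpha_\gamma$ of a common length $q\ge5$, each containing the classical pattern 54321.

Such permutations exist, and so can be found by search. Indeed, a proportion tending to $\exp(-2)$ of the permutations of length $q$ are simple [1]. At most $16^q$ avoid 54321, since each avoider is a union of four increasing sequences.

Call $\pi$ *tidy* if every classical occurrence of every $\alpha_\gamma$ in $\pi$ is a box. Such an occurrence is a *cell* of colour $\gamma$.

**Lemma 8.** The cells of a tidy permutation are pairwise disjoint. Rearranging the values inside some cells so as to change their colours gives a tidy permutation whose cells occupy the same positions.

*Proof.* The intersection of two distinct cells is a proper box in each, so it has at most one entry. A common entry would be first or last in each cell, and also least or greatest. Deleting it would leave a box of size $q-1$, contrary to simplicity.

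Now recolour, and let $Y$ be an occurrence of some $\alpha_\gamma$ in the result. Each old cell is still a box, so it meets $Y$ in a box of $Y$. By simplicity, either $Y$ is an old cell or it meets each old cell in at most one entry.

In the second case, the positions of $Y$ also carried an occurrence of $\alpha_\gamma$ before recolouring. They therefore formed an old cell, a contradiction. ∎

Since cells are disjoint boxes, any two are ordered both horizontally and vertically. Recolouring preserves these orders.

### The two pattern sets

A *node* is a cell of colour $(e,\varepsilon)$, and $\varepsilon$ is its *sign*. A node inherits from $e$ its bits and the adjectives initial, final, loading and working.

For nodes $x,y$ and $Z\in\{N,D\}$, write $x\to_Z y$ if there are

- an $H$-cell $\bar x$ below and to the right of $x$;
- an $H$-cell $\bar y$ below and to the right of $y$;
- a $Z$-cell lying horizontally between $x$ and $\bar x$, and vertically between $\bar y$ and $y$.

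Write $x\Rightarrow y$ if $x\to_N y$ and at least one of the following holds:

- (a) $y$ is loading.
- (b) $x$ is loading, and $u\to_D y$ for some initial node $u$.
- (c) $x$ is working, and there are nodes $u,v$ with $u\to_N v$, $u\to_D x$ and $v\to_D y$.

None of these relations depends on signs. Call a permutation *admissible* if it is tidy and satisfies the following conditions.

- **(C1)** There is at most one initial node and at most one final node. An initial node has sign $+1$.
- **(C2)** Each node has at most one $N$-successor, at most one $N$-predecessor and at most one $D$-predecessor.
- **(C3)** If $x\to_N y$, then the edge of $y$ starts where the edge of $x$ ends. If $x\to_D y$, then $y$ is working and reads the bit written by $x$.
- **(C4)** If $x\Rightarrow y$, then $x$ and $y$ have the same sign.

Let $\mathcal C_+$ consist of the admissible permutations with no final node of sign $-1$. Let $\mathcal C_-$ consist of those with no final node of sign $+1$.

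A subpermutation of a tidy permutation is tidy, and its cells are the cells retained in full. A failure of tidiness is witnessed by $q+1$ entries. Every other violation asserts the existence of at most 20 cells with specified colours and relative positions.

It follows that $\mathcal C_\pm$ is closed under taking subpermutations, and that every nonmember contains a nonmember of length at most $20q$. Let $P$ and $Q$ be the sets of nonmembers of length at most $20q$ of $\mathcal C_+$ and $\mathcal C_-$, respectively. These sets are computable, and their classical avoidance classes are $\mathcal C_+$ and $\mathcal C_-$.

### Cancellation

Admissible permutations without a final node lie in both classes. Suppose that $\pi$ is admissible and has a final node $z$.

Follow $\Rightarrow$ backwards from $z$ as far as possible. Predecessors and successors are unique by (C2), and $z$ has no $N$-successor by (C3). So no node repeats, and we obtain a chain
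$$x_1\Rightarrow x_2\Rightarrow\dots\Rightarrow x_T=z.$$
No node outside the chain is related by $\Rightarrow$, in either direction, to a node inside it. By (C3), only $x_1$ can be initial. Call $\pi$ *anchored* if $x_1$ is initial.

If $\pi$ is not anchored, reverse the signs of $x_1,\dots,x_T$. By Lemma 8, the result is tidy and has the same relations and the same chain. It satisfies (C1)–(C4), because the chain contains no initial node and is a whole component of $\Rightarrow$. This is a length-preserving involution that reverses the sign of $z$.

If $\pi$ is anchored, then $z$ has sign $+1$ by (C1) and (C4). Therefore
$$|S_n(P)|-|S_n(Q)|=\#\{\text{anchored permutations of length }n\}. \tag{6}$$

### An anchored permutation gives a run

By (C3), the edges of $x_1,\dots,x_T$ form a complete walk. Let $s$ be its number of loading edges. We claim that $x_{t-s}\to_D x_t$ for $s<t\le T$.

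For $t=s+1$, the link $x_s\Rightarrow x_{s+1}$ must use (b), and $x_1$ is the only initial node. For $t>s+1$, the link $x_{t-1}\Rightarrow x_t$ must use (c). Induction and (C2) then give $u=x_{t-1-s}$ and $v=x_{t-s}$. This proves the claim, and (C3) shows that the walk is a run.

### A run gives an anchored permutation

Given a run $e_1\cdots e_T$ with $s$ loading edges, plot the following coloured points.

| Point | Range | Colour |
|---|---|---|
| $(4t,\ 4t+3)$ | $1\le t\le T$ | $(e_t,+1)$ |
| $(4t+3,\ 4t)$ | $1\le t\le T$ | $H$ |
| $(4t+1,\ 4(t+1)+1)$ | $1\le t<T$ | $N$ |
| $(4t+2,\ 4(t+s)+2)$ | $1\le t\le T-s$ | $D$ |

The points have distinct abscissae and distinct ordinates. They form four increasing sequences, so they avoid 54321.

Inflate each point to a box carrying the permutation of its colour. By simplicity, an occurrence of any $\alpha_\gamma$ either is one of these boxes or meets each box at most once. The second case is impossible, because $\alpha_\gamma$ contains 54321. So the resulting permutation is tidy, and its cells are exactly these boxes.

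Let $x_t$ be the $t$th node. The only $H$-cell below and to the right of $x_t$ is the $t$th one. Hence the relations are exactly $x_t\to_N x_{t+1}$ and $x_t\to_D x_{t+s}$. Since the walk is a run, the permutation is admissible. Also $x_t\Rightarrow x_{t+1}$ for all $t<T$, so it is anchored.

By (6), $P$ and $Q$ are Wilf-equivalent if and only if the machine has no run. ∎
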